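\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frq}{\mathfrak q}
\newcommand{\frp}{\mathfrak p}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence and poles of local intertwining periods]{Convergence and poles of local intertwining periods for all symmetric pairs}
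\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local intertwining periods converge in a translate of the full positive cone, continue meromorphically and satisfy the expected functional equations. This holds for every symmetric pair over a local field of characteristic different from $2$, every twisting character and every inducing representation of finite length. In particular, we remove the modulus assumption of Matringe, Offen and Yang over archimedean fields. All poles lie on root hyperplanes and are removed by finitely many Gamma or zeta factors. We also obtain sharp ranges of convergence over all these fields. For one dimensional inducing data, and for irreducible data on minimal parabolic subgroups, we find the exact domain. For tempered inducing data on a tempered pair, the integral converges up to the walls of the cone. For minimal parabolic subgroups this property characterizes tempered pairs.
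\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a local field of characteristic different from $2$ and $G$ the group of $F$-points of a connected reductive $F$-group. Let $\theta$ be an $F$-involution of $G$, let $H$ be an open subgroup of finite index in $G^\theta$, and let $\chi$ be a character of $H$. Consider a parabolic subgroup $P=M\ltimes U$ with $\theta(M)=M$, a representation $\sigma$ of $M$ of finite length, and a linear form
\[
\ell\in\Hom_{M\cap H}(\sigma,\delta\chi),\qquad \delta=\delta_{P\cap H}\,\delta_P^{-1/2}.
\]
Let $\fra^-_\BC$ be the space of parameters of $\theta$-anti-invariant unramified twists of $\sigma$. For $\lambda\in\fra^-_\BC$ and $\varphi\in I_P^G(\sigma)$ the local intertwining period is
\begin{equation}\label{eq:J}
J(\varphi,\lambda)=\int_{(P\cap H)\bs H}\chi(h)^{-1}\ell(\varphi_\lambda(h))\,dh .
\end{equation}
The period that Matringe, Offen and Yang \cite{MOY} attach to an $M$-admissible point $x$ of the symmetric space is obtained by replacing $\theta$ with $\Ad(x)\circ\theta$. The following question contains \cite[Problem 1.1]{MOY}.

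\begin{prob}\label{prob}
Find where \eqref{eq:J} converges absolutely, and continue it meromorphically in $\lambda$.
\end{prob}

For $\theta(P)$ opposite to $P$ and $\chi=1$, convergence in a cone and continuation go back to Brylinski--Delorme \cite{BrD}, Carmona--Delorme \cite{CD} and Blanc--Delorme \cite{BlD}. Following \cite{Ma,MO}, they are proved in \cite[Theorem 5.3]{MOY} when $F$ has characteristic zero, $\chi=1$ and the \emph{modulus assumption} $\delta=1$ holds. For $F=\BR$ that theorem also assumes generic irreducibility of parabolic induction, which Renard \cite{Re} has since established. Recently Chen and Matringe \cite{CM} treated all non-archimedean symmetric pairs, with twisting characters and without the modulus assumption. They obtain convergence on some non-empty open convex set, rationality, functional equations and explicit denominators. Their work does not cover archimedean fields. Over $\BR$, non-open orbits of minimal parabolic subgroups were studied by van den Ban--Kuit \cite{BKu} and Gourevitch--Sahi--Sayag \cite{GSS}.

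Let $\Sigma$ be the set of roots $\alpha$ of $P$ such that $\theta\alpha$ is negative, and put
\[
\CD(c)=\{\lambda\in\fra^-\mid \la\lambda,\alpha^\vee\ra>c\ \text{ for all }\alpha\in\Sigma\}.
\]
In Theorem \ref{thm:main} we prove, with no further hypothesis, that \eqref{eq:J} converges for $\Re\lambda\in\CD(c)$ when $c$ is large. We show that it becomes entire after division by finitely many factors $\gamma_F(\la\lambda,\alpha^\vee\ra-a)$ with $\alpha\in\Sigma$, and that it satisfies the functional equations of \cite{MOY}. Here $\gamma_F$ is the Gamma function if $F$ is archimedean and $(1-q^{-s})^{-1}$ otherwise. This completes the solution of \cite[Problem 1.1]{MOY}. For non-archimedean $F$ the continuation and the functional equations are those of \cite{CM}; in that case we add the size of the domain and record the direction of the poles.

We then turn to the optimal range of convergence, over all $F$. Theorem \ref{thm:exact} gives the exact domain when $\sigma$ is a character, and when $P$ is minimal and $\sigma$ is irreducible. Theorem \ref{thm:temp} shows that one can take $c=0$ if $\sigma$ is tempered, $\chi$ is unitary and $(G,H)$ satisfies the temperedness condition of Benoist and Kobayashi \cite{BK}. This covers all Galois pairs and all pairs of Prasad--Takloo-Bighash type, and it extends the classical convergence theorem for standard intertwining operators on tempered data. The value $c=0$ is best possible, and for minimal $P$ the condition on the pair is also necessary. We do not determine the exact domain for a general infinite dimensional $\sigma$, nor which of the hyperplanes in Theorem \ref{thm:main} are actual poles.

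As an application, Theorem \ref{thm:dist} bounds the multiplicity of an induced representation from below. It refines the sufficient conditions for distinction in \cite[Theorem 5.4]{MOY} and \cite{CM}.

We use neither the graph of involutions nor the invertibility of intertwining operators. Convergence follows from an estimate for the Iwasawa projection on $H$. It is a coarse version, valid for any $F$ and $P$, of the convexity and properness theorems of Balibanu and van den Ban \cite{BB}. Over $\BR$ the continuation rests on Bernstein's theory of holonomic distributions, as in \cite{BrD,GSS}. Over non-archimedean fields we follow the central character argument of \cite{BlD,CM}, and Proposition \ref{prop:bdry} plays the part of the key lemma of \cite{CM}.

Section \ref{sec:not} fixes notation. In Section \ref{sec:per} we define the periods and prove their convergence. Section \ref{sec:bdry} studies the boundary of the orbit $PH$, and Section \ref{sec:main} contains the main results.

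\section{Notation and preliminaries}\label{sec:not}

In the archimedean case we take $F=\BR$, by restriction of scalars, and put $\varpi=1/2$. Otherwise $\varpi$ is a uniformizer and $q=|\varpi|^{-1}$. We identify algebraic groups with their groups of $F$-points. Characters are continuous. We fix a norm on $G$ coming from a faithful representation and set $\varsigma(g)=1+\log\|g\|$. A morphism between closed subvarieties of $G$ increases $\varsigma$ by at most a bounded factor.

\subsection{Symmetric spaces}
Write $\frg=\frh\oplus\frq$ for the decomposition of the Lie algebra into the $\pm1$-eigenspaces of $\theta$. For a subgroup $Q$ put $Q_H=Q\cap H$. For $g\in G$ put
\[
\theta_g=\Ad(g)\circ\theta\circ\Ad(g)^{-1},\qquad H_g=gHg^{-1},\qquad \chi_g=\chi\circ\Ad(g)^{-1}.
\]
A split torus is $\theta$-split if $\theta$ acts on it by inversion. We use the following facts, for $G$ and for its $\theta$-stable Levi subgroups.
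\begin{enumerate}
\item[(S1)] Every minimal parabolic subgroup contains a $\theta$-stable maximal split torus, and $P\bs G/H$ is finite for every parabolic subgroup $P$ \cite[2.4, 6.15]{HW}. The double cosets are locally closed submanifolds.
\item[(S2)] There are a compact set $\Omega$ and finitely many maximal $\theta$-split tori $A$ such that the sets $HA\Omega$ cover $G$ \cite{BO}. (To pass from $G^\theta$ to $H$, conjugate the tori by coset representatives.)
\item[(S3)] Let $A$ be a maximal $\theta$-split torus and $T\supset A$ a $\theta$-stable maximal split torus. If a root of $T$ is trivial on $A$, then its root space lies in $\frh$ \cite[4.5]{HW}.
\end{enumerate}

\begin{lem}\label{lem:uni}
Let $N$ be a $\theta$-stable connected unipotent subgroup of $G$ and let $S_N=\{s\in N\mid\theta(s)=s^{-1}\}$.
\begin{enumerate}
\item Multiplication $N^\theta\times S_N\to N$ is an isomorphism of varieties. The $S_N$-component of $n$ is $(\theta(n)^{-1}n)^{1/2}$.
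\item If $N_1$ is a normal algebraic subgroup of $N$ and $u\in\theta(N_1)$, then $uN_1$ meets $N^\theta$.
\item If conjugation by some $t\in H$ contracts $N$, then $N^\theta\subset H$. Every character of a subgroup containing $t$ and $N^\theta$ is trivial on $N^\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Squaring is an automorphism of the variety underlying a unipotent group, as the characteristic is not $2$. This gives (1). For (2) take $n=u\theta(u)\in uN_1$. Then $\theta(n)^{-1}n$ is a commutator with $\theta(u)\in N_1$, so it lies in $N_1$. Hence the $N^\theta$-component of $n$ lies in $uN_1$. Part (3) holds because $H$ is open in $G^\theta$ and characters are continuous.
\end{proof}

\subsection{Parabolic subgroups and roots}
Let $P=M\ltimes U$ be a parabolic subgroup with $\theta(M)=M$, and let $\bar P=M\ltimes\bar U$ be its opposite. Fix a $\theta$-stable maximal split torus $T_0\subset M$ with Weyl group $W$ in $G$. Let $\fra_0$ be the real span of the cocharacters of $T_0$. We identify it with its dual by a rational inner product invariant under $W$ and $\theta$. For a Levi subgroup $L\supset T_0$ let $T_L$ be its maximal central split torus and $\fra_L\subset\fra_0$ the corresponding subspace. Let $R(P)$ be the set of roots of $T_M$ in $U$. For $\alpha\in R(P)$, let $\alpha^\vee$ be the projection to $\fra_M$ of the coroot of a fixed lift of $\alpha$ to $T_0$. It is a positive multiple of $\alpha$.

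Fix a maximal compact subgroup $K$ such that $G=P'K$ for every parabolic subgroup $P'$. Define $H_M:M\to\fra_M$ by $e^{\la\mu,H_M(m)\ra}=|\mu(m)|$ for rational characters $\mu$, and put $H_P(umk)=H_M(m)$. Then $\delta_P=e^{\la2\rho_P,H_P\ra}$ on $P$. Right multiplication by elements of a compact set changes $H_P$ by $O(1)$.

We call a rational character $\mu$ of $M$ \emph{regular} if $\la\mu,\alpha^\vee\ra>0$ for all $\alpha\in R(P)$, and some algebraic $F$-representation of $G$ is generated by a vector $v_\mu$ with $pv_\mu=\mu(p)v_\mu$ for $p\in P$. The second condition always holds for a positive multiple of a character satisfying the first. Let $v_\mu^*$ be the coordinate along $v_\mu$ in the weight decomposition. For any norm on this representation, and any parabolic subgroup $M\ltimes U'$, we have
\begin{equation}\label{eq:hw}
\|g^{-1}v_\mu\|\asymp e^{-\la\mu,H_P(g)\ra}\quad(g\in G),\qquad v_\mu^*(uv_\mu)=1\quad(u\in U').
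\end{equation}
The next lemma is classical; compare \cite{Ar}.

\begin{lem}\label{lem:GK}
Let $P'=M\ltimes U'$ be a parabolic subgroup. For $u\in\bar U\cap U'$ we have $\varsigma(u)\ll1+|H_P(u)|$, and $H_P(u)$ is at bounded distance from the cone $-\sum_{\alpha\in R(P)\setminus R(P')}\BR_{\ge0}\,\alpha^\vee$.
\end{lem}
\begin{proof}
The orbit map $u\mapsto u^{-1}v_\mu$ on $\bar U$ is injective, and orbits of unipotent groups are closed. It is therefore a finite morphism, and the first claim follows from \eqref{eq:hw}.

Let $P_i=M\ltimes U_i$, $i=1,2$, be adjacent along $\alpha\in R(P_1)$. For $g=mu_2k$ with $u_2\in U_2$ we have $H_{P_1}(g)-H_{P_2}(g)=H_{P_1}(u_2)$. This vector is a multiple of $\alpha^\vee$, and by \eqref{eq:hw} for $P_1$ the coefficient is bounded above. Sum along a minimal gallery from $P$ to $P'$ and use $H_{P'}(u)=0$.
\end{proof}

\subsection{Representations and parabolic induction}
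Representations are complex and smooth. Over $\BR$, those of finite length are Casselman--Wallach representations \cite[Chapter 11]{Wa}, and linear forms are continuous. Over non-archimedean fields all linear forms and seminorms count as continuous. A \emph{tempered} representation is a finite direct sum of irreducible unitary tempered ones. If $\sigma$ is a tempered representation of $M$, then by \cite{CHH,Su} there is a continuous seminorm $\mathsf p$ with
\begin{equation}\label{eq:CHH}
|(\sigma(m)v,v')|\le\mathsf p(v)\mathsf p(v')\,\Xi_M(m),
\end{equation}
where $\Xi_M$ is Harish-Chandra's function.

Let $I_P^G(\sigma)$ be the normalized induced representation and put $\varphi_\lambda=e^{\la\lambda,H_P\ra}\varphi$. We write $I_P^G(\sigma,\lambda)$ for the action on the space of $I_P^G(\sigma)$ given by right translation of $\varphi_\lambda$. A family of continuous linear forms on this space is holomorphic if its value at each $\varphi$ is. For $P'=M\ltimes U'$ the standard intertwining operator is the meromorphic continuation of
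\[
(M_{P'|P}(\lambda)\varphi)_\lambda(g)=\int_{\bar U\cap U'}\varphi_\lambda(ug)\,du .
\]

\section{Intertwining periods}\label{sec:per}

\subsection{The setup}
Let $\fra^-$ be the $(-1)$-eigenspace of $\theta$ in $\fra_M$, and let $Y\mapsto Y^-$ be the projection onto it. Put
\[
\Sigma=R(P)\setminus R(\theta(P))
\]
and define $\CD(c)$ as in the introduction. If $\mu$ is regular, then $\mu-\theta\mu\in\CD(0)$, and $\mu+\theta\mu$ is positive on the roots in $U\cap\theta(U)$. By Lemma \ref{lem:uni}(3) it follows that $P_H=M_H\ltimes U^\theta$ and that $\chi$ is trivial on $U^\theta$.

From now on $\sigma$ has finite length and $\ell\in\Hom_{M_H}(\sigma,\delta\chi)$. For $\lambda\in\fra_\BC^-$ the integrand of \eqref{eq:J} transforms on the left by $\delta_{P_H}$, so the integral makes sense formally.

\subsection{The Iwasawa projection on $H$}
The function $h\mapsto H_P(h)^-$ on $H$ is left $P_H$-invariant. It controls the size of a coset.

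\begin{prop}\label{prop:iw}
For $h\in H$ the following hold, with constants independent of $h$.
\begin{enumerate}
\item $H_P(h)^-$ is at bounded distance from $-\sum_{\alpha\in\Sigma}\BR_{\ge0}\,\alpha^\vee$.
\item There is $h'\in P_Hh$ with $\varsigma(h')\ll1+|H_P(h)^-|$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $h=mu_1u_2k$ with $m\in M$, $u_1\in U\cap\theta(U)$, $u_2\in U\cap\theta(\bar U)$ and $k\in K$. Put $y=\theta(m)^{-1}m$. The relation $\theta(h)=h$ reads
\begin{equation}\label{eq:key}
\theta(u_2)\cdot\theta(k)k^{-1}=\theta(u_1)^{-1}y\,u_1\cdot u_2 .
\end{equation}
The right hand side lies in $yU$, and $\theta(k)k^{-1}$ is bounded. Therefore
\[
H_P(\theta(u_2))=H_M(y)+O(1)=2H_P(h)^-+O(1).
\]
Since $\theta(u_2)\in\bar U\cap\theta(U)$, Lemma \ref{lem:GK} gives (1).

Put $r=1+|H_P(h)^-|$. The same lemma gives $\varsigma(u_2)\ll r$. By \eqref{eq:key} we get $\varsigma(\theta(u_1)^{-1}yu_1)\ll r$, and projecting to $M$ gives $\varsigma(y)\ll r$. By (S2) for $M$, write $m=h_1m_1$ with $h_1\in M_H$ and $m_1=a\omega\in A\Omega$. As $y=\theta(\omega)^{-1}a^2\omega$, we have $\varsigma(m_1)\ll r$. Let $n=m_1u_1m_1^{-1}\in U\cap\theta(U)$. Then
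\[
\theta(n)^{-1}n=\theta(m_1)\cdot\theta(u_1)^{-1}yu_1\cdot m_1^{-1}.
\]
By Lemma \ref{lem:uni}(1), $n=h_2s$ with $h_2\in U^\theta$ and $\varsigma(s)\ll r$. Take $h'=(h_1h_2)^{-1}h=sm_1u_2k$.
\end{proof}

By part (1), there is $\kappa>0$ such that for $c>0$ and $\Re\lambda\in\CD(c)$,
\begin{equation}\label{eq:decay}
\la\Re\lambda,H_P(h)\ra\le-\kappa c\,|H_P(h)^-|+O(c+|\lambda|),\qquad h\in H.
\end{equation}

\subsection{Relative matrix coefficients}\label{sec:coef}
Let $A$ be a maximal $\theta$-split torus of $M$. A generic cocharacter of $A$ defines a parabolic subgroup $Q$ of $M$ with Levi subgroup $Z_M(A)$ and with $\theta(Q)=\bar Q$. The product map $M_H\times Q\to M$ is then a submersion. Let $A_Q^+$ be the set of $a\in A$ with $|\beta(a)|\ge1$ for all roots $\beta$ of $Q$. By (S2), finitely many sets $M_HA_Q^+\Omega$ cover $M$. The following bounds come from the averaging argument of Lagier \cite{La}; see also \cite{CM} for (1).

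\begin{lem}\label{lem:coef}
There are $r>0$ and a continuous seminorm $\mathsf p$ with the following properties.
\begin{enumerate}
\item $|\ell(\sigma(m)v)|\le\mathsf p(v)e^{r\varsigma(m)}$ for all $m\in M$.
\item If $\sigma$ is tempered, then $|\ell(\sigma(a)v)|\le\mathsf p(v)\,\Xi_M(a)$ for all $a\in A_Q^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be non-archimedean. Given $v$, some compact open subgroup $Q'$ of $Q$ fixes $\sigma(a)v$ for all $a\in A_Q^+$. The set $\ker(\delta\chi)\,Q'$ contains a compact open subgroup $K'$ of $M$. So $\ell(\sigma(a)v)$ is unchanged if we replace $\ell$ by its average over $K'$. On $A_Q^+$ it is therefore an ordinary matrix coefficient of $\sigma$, and (2) follows from \eqref{eq:CHH}. Ordinary matrix coefficients of $\sigma$ are $O(e^{r\varsigma})$ for a fixed $r$, and so is $\delta\chi$. If $m=ha\omega\in M_HA_Q^+\Omega$, then $\theta(m)^{-1}m=\theta(\omega)^{-1}a^2\omega$ shows that $\varsigma(a)$ and $\varsigma(h)$ are $O(\varsigma(m))$. This gives (1).

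Let $F=\BR$. Then (1) follows from moderate growth. For $\beta\in C_c^\infty(M)$, the form $\ell\circ\sigma(\beta)$ is the inner product with a smooth vector depending continuously on $\beta$. By \eqref{eq:CHH} there is $k$ such that
\begin{equation}\label{eq:Ck}
|\ell(\sigma(\beta)\sigma(m)v)|\ll\|\beta\|_{C^k}\,\mathsf p(v)\,\Xi_M(m)
\end{equation}
for $\beta$ supported in a fixed compact set. By approximation this also holds for $\beta$ of class $C^k$.

A parametrix for a high power of an invariant elliptic operator on $Q$ gives $\beta_1,\beta_2\in C_c^k(Q)$, with small support, and $D_1,D_2$ in the enveloping algebra of $Q$, such that $\sum_i\sigma(\beta_i)\sigma(D_i)$ is the identity. Choose $\gamma\in C_c^\infty(M_H)$ with small support and $\ell\circ\sigma(\gamma)=\ell$. Then $\gamma*\beta_i\in C_c^k(M)$, because $M_H\times Q\to M$ is a submersion, and
\[
\ell(\sigma(a)v)=\sum_i\ell\big(\sigma(\gamma*\beta_i)\,\sigma(a)\,\sigma(\Ad(a^{-1})D_i)v\big).
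\]
The elements $\Ad(a^{-1})D_i$ stay bounded for $a\in A_Q^+$, so \eqref{eq:Ck} gives (2).
\end{proof}

\subsection{Convergence}

\begin{prop}\label{prop:conv}
There is $c>0$ such that \eqref{eq:J} converges absolutely for $\Re\lambda\in\CD(c)$. It is bounded by a continuous seminorm of $\varphi$, locally uniformly in $\lambda$. It thus defines a holomorphic family of elements of $\Hom_H(I_P^G(\sigma,\lambda),\chi)$.
\end{prop}
\begin{proof}
Let $\mathcal E$ be the set of $h\in H$ with $\varsigma(h)\le C(1+|H_P(h)^-|)$, and fix a compact neighbourhood $B$ of $1$ in $P_H$. By Proposition \ref{prop:iw}(2), for large $C$ every coset $P_Hh$ contains some $h'$ with $Bh'\subset\mathcal E$. Hence, for every measurable $\Phi\ge0$ that transforms on the left by $\delta_{P_H}$,
\[
\int_{P_H\bs H}\Phi(h)\,dh\ll\int_{\mathcal E}\Phi(h)\,dh .
\]
Lemma \ref{lem:coef}(1) and the Iwasawa decomposition give $|\chi(h)^{-1}\ell(\varphi(h))|\le\mathsf p'(\varphi)e^{r'\varsigma(h)}$ for some $r'$ and some continuous seminorm $\mathsf p'$. By \eqref{eq:decay}, the integrand of \eqref{eq:J} is therefore $O(\mathsf p'(\varphi)e^{(r'-\kappa c/C)\varsigma(h)})$ on $\mathcal E$. For large $c$ this function is integrable on $H$.
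\end{proof}

\section{The boundary of a parabolic orbit}\label{sec:bdry}

Let $O=PH$ and $\partial O=\overline O\setminus O$, the closure being taken in the topology of $F$. If the support of $\varphi$ does not meet $\partial O$, then the integrand of \eqref{eq:J} has compact support and $J(\varphi,\lambda)$ is entire. All divergence comes from $\partial O$.

\subsection{An equation for the boundary}
For regular $\mu$ consider the regular function on $G$ given by
\[
f_\mu(g)=v_\mu^*\big(\theta(g)g^{-1}v_\mu\big).
\]

\begin{lem}\label{lem:f}
We have $|f_\mu(ph)|=e^{-\la\mu-\theta\mu,H_P(p)\ra}$ for $p\in P$ and $h\in H$. The function $f_\mu$ vanishes on $\partial O$.
\end{lem}
\begin{proof}
For $p=um$ and $g=ph$ we have
\begin{equation}\label{eq:orbit}
\theta(g)g^{-1}v_\mu=\mu(\theta(m))\mu(m)^{-1}\,\theta(u)v_\mu,
\end{equation}
and the first claim follows from \eqref{eq:hw}. Suppose that $p_nh_n\to g\in\partial O$. If $H_P(h_n)^-$ were bounded along a subsequence, then by Proposition \ref{prop:iw}(2) we could take $h_n$ bounded along it, and $g$ would lie in $O$. So $|H_P(h_n)^-|\to\infty$. Since $H_P(p_n)+H_P(h_n)$ is bounded, $|f_\mu(p_nh_n)|\asymp e^{\la\mu-\theta\mu,H_P(h_n)\ra}$. This tends to $0$ by \eqref{eq:decay}.
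\end{proof}

\subsection{Boundary orbits and roots}
By (S1), each $(P,H)$-double coset in $\partial O$ has a representative $g$ with $\theta_g(T_0)=T_0$. Let $\CG$ be a set of such representatives. It is finite. Fix a regular $\mu$, and for $g\in\CG$ put
\[
P_g=P\cap H_g,\qquad L_g=M\cap\theta_g(M),\qquad V_g=M\cap\theta_g(U).
\]
Then $L_g\ltimes V_g$ is a parabolic subgroup of $M$. Let $Y_g$ be a cocharacter of $T_{L_g}$ which is a positive multiple of $\mu+\theta_g\mu$ and for which
\[
t_g=Y_g(\varpi)
\]
lies in $H_g$. Conjugation by $t_g$ contracts the unipotent radical $N_g$ of $P\cap\theta_g(P)$. Apply Lemma \ref{lem:uni} to $\theta_g$, $N_g$ and $N_1=N_g\cap U$. We see, as in \cite{Of}, that $N_g^{\theta_g}$ lies in $P_g$, that all characters of $P_g$ are trivial on it, and that its projection to $M$ is $V_g$.

\begin{prop}\label{prop:bdry}
Let $g\in\CG$.
\begin{enumerate}
\item We have $\la\lambda,Y_g\ra>0$ for all $\lambda\in\CD(0)$.
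\item There are $\alpha\in\Sigma$, an integer $n>0$ and a cocharacter $Z_g$ of $T_{L_g}$ fixed by $\theta_g$, with $Z_g(\varpi)\in H_g$, such that $\la\lambda,Z_g\ra=n\la\lambda,\alpha^\vee\ra$ for all $\lambda\in\fra^-$.
\end{enumerate}
\end{prop}
\begin{proof}
The element $y=g\theta(g)^{-1}$ normalizes $T_0$. Let $w\in W$ be its image. On $\fra_0$ we have $\theta_g=w\theta$, and so $\theta\theta_g=w^{-1}$. By \eqref{eq:orbit} and continuity, the vector $y^{-1}v_\mu$ lies in the span of $\theta(U)v_\mu=(\theta(U)\cap\bar U)v_\mu$. It has weight $w^{-1}\mu$, and by Lemma \ref{lem:f} it is not a multiple of $v_\mu$. Hence
\begin{equation}\label{eq:sum}
\mu-w^{-1}\mu=\beta_1+\dots+\beta_k,\qquad k\ge1,
\end{equation}
where the $\beta_i$ are roots of $T_0$ whose restrictions to $T_M$ lie in $\Sigma$. For $\lambda\in\fra^-$ we have $\la\lambda,\mu+\theta_g\mu\ra=\la\lambda,\mu-w^{-1}\mu\ra$, and (1) follows.

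Let $\mathfrak z=\{\lambda\in\fra^-\mid\theta_g\lambda=-\lambda\}$. Then $w$ fixes $\mathfrak z$ pointwise. It therefore lies in the group $W'$ generated by the reflections in the roots of $T_0$ orthogonal to $\mathfrak z$. Suppose that none of these roots $\beta$ satisfies $\la\beta,\mu\ra>0>\la\beta,\theta\mu\ra$. Then $\mu$ and $\theta\mu$ lie in one closed chamber of $W'$, and so $\la\mu-w^{-1}\mu,\theta\mu\ra\ge0$. This contradicts \eqref{eq:sum}, since $\la\beta_i,\theta\mu\ra<0$ for all $i$. So such a $\beta$ exists. Its restriction $\alpha$ to $T_M$ lies in $\Sigma$ and is orthogonal to $\mathfrak z$.

The projection of $\fra_{L_g}^{\theta_g}$ to $\fra^-$ is the orthogonal complement of $\mathfrak z$ in $\fra^-$, so it contains $(\alpha^\vee)^-$. All these spaces are rational, and (2) follows.
\end{proof}

\subsection{Linear forms supported on the boundary}
By a \emph{root hyperplane} we mean a subset of $\fra_\BC^-$ defined by an equation $\la\lambda,\alpha^\vee\ra=a$ with $\alpha\in\Sigma$ and $a\in\BC$.

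\begin{prop}\label{prop:bruhat}
Let $F=\BR$. For $\lambda\in\fra^-_\BC$ outside a countable union of root hyperplanes, no non-zero element of $\Hom_H(I_P^G(\sigma,\lambda),\chi)$ is supported in $\partial O$.
\end{prop}
\begin{proof}
Suppose that there is such a form. It has finite order, as $P\bs G$ is compact. Choose $g\in\CG$ such that $PgH$ is open in its support, and let $\mathcal N=(\frg/(\frp+\Ad(g)\frh))^*$. By Bruhat's theory of the transverse symbol \cite{KV}, for some $k\ge0$ there is a non-zero continuous linear form on $\sigma e^{\la\lambda,H_P\ra}\otimes\operatorname{Sym}^k\mathcal N$ that transforms under $P_g$ by $\delta_{P_g}\delta_P^{-1/2}\chi_g$.

The space $\operatorname{Sym}^k\mathcal N$ has a complete flag stable under $Z_g$ and $N_g^{\theta_g}$. On its graded pieces $N_g^{\theta_g}$ acts trivially and $Z_g$ acts by integers. Restrict to the first step on which our form is non-zero. This gives a non-zero linear form on $\sigma/\operatorname{Lie}(V_g)\sigma$ which is an eigenvector of $Z_g$. Its eigenvalue lies in $a_g-\la\lambda,Z_g\ra+\BZ$, where $a_g$ does not depend on $\lambda$.

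The centre of the enveloping algebra of $M$ acts on $\sigma$ through a finite dimensional quotient. By the Harish-Chandra homomorphism, $Z_g$ therefore satisfies a non-zero polynomial equation on $\sigma/\operatorname{Lie}(V_g)\sigma$. So $\la\lambda,Z_g\ra$ lies in a countable set, and we conclude by Proposition \ref{prop:bdry}(2).
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Convergence, poles and functional equations}
Recall that $\gamma_\BR(s)=\Gamma(s)$, and that $\gamma_F(s)=(1-q^{-s})^{-1}$ for non-archimedean $F$. We write $J_P$ for $J$ when $P$ varies.

\begin{thm}\label{thm:main}
Let $\chi$ be any character of $H$, let $\sigma$ be a representation of $M$ of finite length, and let $\ell\in\Hom_{M_H}(\sigma,\delta\chi)$.
\begin{enumerate}
\item There is $c>0$ such that \eqref{eq:J} converges absolutely for all $\varphi$ whenever $\Re\lambda\in\CD(c)$.
\item There are $\alpha_1,\dots,\alpha_n\in\Sigma$ and $a_1,\dots,a_n\in\BC$ such that
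\[
\prod_{i=1}^n\gamma_F(\la\lambda,\alpha_i^\vee\ra-a_i)^{-1}\,J(\,\cdot\,,\lambda)
\]
extends to a holomorphic family, on all of $\fra_\BC^-$, of elements of $\Hom_H(I_P^G(\sigma,\lambda),\chi)$. If $\ell\ne0$, then $J(\,\cdot\,,\lambda)\ne0$ at every point where it is holomorphic.
\item Let $P'=M\ltimes U'$ be adjacent to $P$ along a root $\alpha\in\Sigma$ with $\theta\alpha\ne-\alpha$. Then $P$ and $P'$ define the same character $\delta$, and for compatible measures
\[
J_P(\varphi,\lambda)=J_{P'}(M_{P'|P}(\lambda)\varphi,\lambda).
\]
\end{enumerate}
\end{thm}

After conjugating $P'$ to a standard parabolic subgroup, (3) becomes the functional equation of \cite[Theorem 5.3]{MOY}.

\begin{proof}
Part (1) is Proposition \ref{prop:conv}. The last assertion of (2) follows from the first. Indeed, if $\ell(\varphi(1))\ne0$ and we cut $\varphi$ off by a non-negative function supported close enough to $P$, the period is a non-zero integral over a compact set. Equivariance is preserved by analytic continuation, so for (2) it remains to construct the extension.

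\smallskip\noindent\emph{Proof of (2) for non-archimedean $F$.}
Let $B$ be the algebra of functions on $\fra_\BC^-$ spanned by the $e^{\la\lambda,H_M(m)\ra}$, $m\in M$. The actions $I_P^G(\sigma,\lambda)$ define a $B$-linear action of $G$ on $I=I_P^G(\sigma)\otimes B$, which identifies $I$ with $I_P^G(\sigma\otimes B)$. Let $I^0$ consist of the sections that vanish on $\partial O$. The period maps $I^0$ to $B$.

The quotient $I/I^0$ has a finite $H$-stable filtration indexed by $\CG$. The $(H,\chi)$-coinvariants of the piece attached to $g$ are the $P_g$-coinvariants of $\sigma\otimes B\otimes\delta_P^{1/2}\delta_{P_g}^{-1}\chi_g^{-1}$. They form a quotient of $\sigma_{V_g}\otimes B$, where $\sigma_{V_g}$ is the Jacquet module. This module has finite length, so the central element $Z_g(\varpi)$ of $L_g$ satisfies a non-zero polynomial equation on it. By Proposition \ref{prop:bdry}(2), the coinvariants are thus killed by some $b_g\in B$ which is a non-zero polynomial in $q^{n\la\lambda,\alpha^\vee\ra}$, with $\alpha\in\Sigma$.

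By right exactness, $b=\prod_gb_g$ kills the $(H,\chi)$-coinvariants of $I/I^0$. So for every $\varphi$ we can write
\[
b\varphi=\varphi^0+\sum_j(h_j-\chi(h_j))\varphi_j,\qquad \varphi^0\in I^0,\ \varphi_j\in I,\ h_j\in H.
\]
In the domain of convergence, $b(\lambda)J(\varphi,\lambda)=J(\varphi^0,\lambda)$, and the right hand side lies in $B$. Factoring each $b_g$ gives (2).

\smallskip\noindent\emph{Proof of (2) for $F=\BR$.}
If $\fra^-=0$ there is nothing to prove. Otherwise we proceed in four steps.

\emph{Step 1: passage to distributions on $G$.}
By the dual form of Casselman's subrepresentation theorem, there are a minimal parabolic subgroup $P_0\subset P$, a finite dimensional representation $(\tau,E)$ of $P_0/U$, and a continuous surjection $\pi:\Ind_{P_0\cap M}^M\tau\to\sigma$. Here $\Ind$ is unnormalized smooth induction. Put $\tau_\lambda=\tau e^{\la\lambda+\rho_P,H_P\ra}$. For $\Phi\in C_c^\infty(G,E)$ define $\Pi_\lambda\Phi\in I_P^G(\sigma)$ by
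\[
(\Pi_\lambda\Phi)_\lambda(g)=\pi\Big(m\mapsto e^{-\la\lambda+\rho_P,H_M(m)\ra}\int_{P_0}\tau_\lambda(p)^{-1}\Phi(pmg)\,d_rp\Big),
\]
where $d_rp$ is a right Haar measure. Set $T_\lambda(\Phi)=J(\Pi_\lambda\Phi,\lambda)$. For $\Re\lambda\in\CD(c)$ this is a holomorphic family of $E^*$-valued distributions on $G$.

The components of $T_\lambda$ span a finite dimensional space stable under $\frp_0$ on the left and $\frh$ on the right. Over $\BC$, the group $P_0\times G^\theta$ has finitely many orbits on $G$. The characteristic variety of the module generated by these components over the ring of algebraic differential operators lies in the union of the conormal bundles of these orbits. This module is therefore holonomic.

\emph{Step 2: a difference equation.}
Choose regular $\mu_1,\dots,\mu_d$ such that the $\nu_j=2(\mu_j-\theta\mu_j)$ form a basis of $\fra^-$ and are integral on the $\alpha^\vee$. Put $f_j=f_{\mu_j}^2$, $f=\prod_jf_j$ and $\nu=\sum_j\nu_j\in\CD(0)$. For $s\in\BC^d$ write $f^s=\prod_jf_j^{s_j}$ and $\nu(s)=\sum_js_j\nu_j$. Lemma \ref{lem:f} and the formula for $\Pi_\lambda$ show that, in the domain of convergence,
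\begin{equation}\label{eq:shift}
T_{\lambda+\nu(s)}(\Phi)=T_\lambda(f^s\Phi)
\end{equation}
if $\Phi$ is supported in $\{f\ne0\}$, and for all $\Phi$ if $s\in\BZ_{\ge0}^d$.

We use Bernstein's theorem \cite{Be,Sa} in the following form. If $u$ lies in a holonomic module on a smooth affine variety and the $f_j$ are regular functions, then on $\{f\ne0\}$ there is a formal identity $b(s)f^su=D(s)(f\cdot f^su)$. Here $b\ne0$ is a polynomial, and $D(s)$ is an algebraic differential operator on the whole variety, polynomial in $s$. Apply this to the components of $T_{\lambda_0}$, for a fixed $\lambda_0$ in the domain, and use \eqref{eq:shift}. We obtain a polynomial $b\ne0$ on $\fra_\BC^-$ and a diagonal matrix $D(\lambda)$ of such operators for which
\[
R_\lambda=b(\lambda)T_\lambda-D(\lambda)T_{\lambda+\nu}
\]
is supported in $\{f=0\}$ whenever $\Re\lambda\in\CD(c)$.

We claim that $R_\lambda=0$. Fix $\Phi$, and let $\lambda'$ vary in a small ball of the domain, on which the $T_{\lambda'}$ have order at most $k$ near the support of $\Phi$. Let $\psi\in C_c^\infty(\BR)$ equal $1$ near $0$, and put $\Phi_\epsilon=\psi(f/\epsilon)\Phi$. For $\lambda=\lambda'+N\nu$ with an integer $N>k+\operatorname{ord}D$, \eqref{eq:shift} gives
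\[
R_\lambda(\Phi)=R_\lambda(\Phi_\epsilon)=T_{\lambda'}\big(f^N(b(\lambda)\Phi_\epsilon-fD(\lambda)^t\Phi_\epsilon)\big).
\]
The argument of $T_{\lambda'}$ tends to $0$ in $C^k$ as $\epsilon\to0$. So $R_\lambda(\Phi)$ vanishes on an open set of $\lambda$, hence on the whole domain.

\emph{Step 3: continuation.}
Put $b_N(\lambda)=\prod_{0\le j<N}b(\lambda+j\nu)$. By Step 2, $b_N(\lambda)T_\lambda$ extends holomorphically to the tube $\Re\lambda+N\nu\in\CD(c)$. These tubes exhaust $\fra_\BC^-$.

The map $\pi$ induces a continuous surjection $\tilde\pi:\Ind_{P_0}^G(\tau\delta_P^{1/2})\to I_P^G(\sigma)$. Choose $\beta\in C_c^\infty(G)$ with $\int_{P_0}\beta(pg)\,d_rp=1$ for all $g$. Then $\Pi_\lambda(\beta e^{\la\lambda,H_P\ra}\phi)=\tilde\pi(\phi)$, so
\[
J(\tilde\pi(\phi),\lambda)=T_\lambda\big(\beta e^{\la\lambda,H_P\ra}\phi\big).
\]
The right hand side, multiplied by $b_N(\lambda)$, is a holomorphic family of continuous forms on the $N$th tube. It vanishes on $\ker\tilde\pi$ by analytic continuation. By the open mapping theorem, $b_N(\lambda)J(\,\cdot\,,\lambda)$ extends to this tube as a holomorphic family of continuous forms on $I_P^G(\sigma)$.

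\emph{Step 4: the poles.}
Suppose that $J$ has a pole along an irreducible hypersurface. Near a generic point, its leading coefficient is a non-zero element of $\Hom_H(I_P^G(\sigma,\lambda),\chi)$ for each $\lambda$ in an open subset of the hypersurface. This form is supported in $\partial O$, because $J(\varphi,\cdot)$ is entire when the support of $\varphi$ avoids $\partial O$. By Proposition \ref{prop:bruhat} and Baire's theorem, the hypersurface is a root hyperplane.

In Step 3 we may therefore replace $b$ by the product $\prod_i(\la\lambda,\alpha_i^\vee\ra-a_i)$ of those of its irreducible factors that define root hyperplanes. Each $\la\nu,\alpha_i^\vee\ra$ is a positive integer. Hence the entire function $\prod_i\Gamma(\la\lambda,\alpha_i^\vee\ra-a_i)^{-1}$ is divisible by every $b_N$. This proves (2).

\smallskip\noindent\emph{Proof of (3).}
We argue as in \cite[Proposition 5.1]{MOY}. Let $V=U\cap U'$ and $U_-=\bar U\cap U'$, so that $U'=U_-\ltimes V$. Since $\theta\alpha<0$, we have $U^\theta=V^\theta$. Since $-\theta\alpha$ is positive and not proportional to $\alpha$, we have $\theta(U_-)\subset V$. Apply Lemma \ref{lem:uni}(2) with $N=U'\cap\theta(U')$ and $N_1=N\cap V$. It shows that
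\[
U^\theta\bs U'^\theta\longrightarrow V\bs U'\simeq U_-
\]
is an isomorphism, compatible with the action of $M_H$. So $\delta_{P'_H}/\delta_{P_H}=(\delta_{P'}/\delta_P)^{1/2}$ on $M_H$, which is the first claim.

The set $\Sigma$ for $P'$ is contained in that for $P$. For $\Re\lambda\in\CD(c)$ with $c$ large, both periods thus converge, and integration in stages gives
\[
J_P(\varphi,\lambda)=\int_{P'_H\bs H}\chi(h)^{-1}\int_{U_-}\ell(\varphi_\lambda(uh))\,du\,dh .
\]
It remains to take $\ell$ out of the inner integral. Over $\BR$, for large $c$ the intertwining integral converges in a Sobolev completion of $\sigma$ on which $\ell$ is continuous. Otherwise, exhaust $U_-$ by compact open subgroups normalized by a small compact open subgroup $K'$ of $M$. The integrals of $\varphi_\lambda(uh)$ over these subgroups lie in the finite dimensional space $\sigma^{K'}$ and converge there. In both cases $\ell$ commutes with the integral, and (3) follows by continuation.
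\end{proof}

\subsection{The exact domain for finite dimensional inducing data}
The next theorem applies whenever $\sigma$ is a character. It also applies whenever $P$ is minimal and $\sigma$ is irreducible, since $M$ is then compact modulo its centre.

\begin{thm}\label{thm:exact}
Assume that $\sigma$ is finite dimensional, that $\sigma\otimes\omega^{-1}$ is unitary for a positive character $\omega$ of $M$, and that $\ell\ne0$. Then \eqref{eq:J} converges absolutely for all $\varphi$ if and only if
\begin{equation}\label{eq:exact}
e^{\la\Re\lambda,H_M(t_g)\ra}\,\omega(t_g)\,\delta_P(t_g)^{1/2}<\delta_{P_g}(t_g)\,|\chi_g(t_g)|\qquad\text{for all }g\in\CG .
\end{equation}
\end{thm}
\begin{proof}
We have $\|\ell\circ\sigma(m)\|=\omega(m)\|\ell\|$, so $\omega=\delta|\chi|$ on $M_H$. Let $\phi$ be the positive $K$-fixed vector of $I_P^G(\omega)$. Then $|\ell\circ\varphi|\ll\phi$ for every $\varphi$. Conversely, $\phi\ll\sum_i|\ell\circ\varphi_i|$ for any finite family $\varphi_i$ whose values span $\sigma$ at each point. So we may assume that $\sigma=\omega$, that $\chi$ is positive and that $\lambda$ is real.

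Put $\tau=\omega e^{\la\lambda+\rho_P,H_P\ra}$ and define a Borel measure $\mathsf m$ on $G$, carried by $O$, by
\[
\mathsf m(\Phi)=\int_{P_H\bs H}\chi(h)^{-1}\int_P\tau(p)^{-1}\Phi(ph)\,d_rp\,dh .
\]
The period converges for all $\varphi$ if and only if $\mathsf m$ is locally finite. It is locally finite outside $\partial O$, and it satisfies
\begin{equation}\label{eq:equi}
\mathsf m(pCh)=\tau(p)^{-1}\delta_P(p)\chi(h)^{-1}\mathsf m(C),\qquad p\in P,\ h\in H.
\end{equation}
By induction on the closure order, it suffices to prove the following for $g\in\CG$. If $\mathsf m$ is locally finite along every double coset having $g$ in its boundary, then it is locally finite at $g$ if and only if \eqref{eq:exact} holds for $g$.

Let $t=t_g$ and
\[
S=\{s\in\bar U\cap\theta_g(\bar U)\mid\theta_g(s)=s^{-1}\}.
\]
Conjugation by $t^{-1}$ contracts $S$ to $1$. Write $\frh_g=\Ad(g)\frh$. Since $\frp+\frh_g$ contains $\theta_g(\frp)$, the tangent space of $S$ at $1$ is a complement to $\frp+\frh_g$ in $\frg$. It follows, first near $1$ and then everywhere by contraction, that
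\[
P\times S\times H_g\to G,\qquad(p,s,h)\mapsto pshg,
\]
is a submersion, and that $Sg$ meets $PgH$ only at $g$. For $s\ne1$ the double coset $PsgH$ has $g$ in its boundary, so $\mathsf m$ is locally finite at $sg$.

View $\mathsf m$ as a generalized function by means of the Haar measure of $G$, and pull it back to $P\times(S\setminus\{1\})\times H_g$. By \eqref{eq:equi} the pullback has the form $\tau^{-1}\delta_P\otimes\xi\otimes\chi_g^{-1}$, where $\xi$ is a positive generalized function on $S\setminus\{1\}$ satisfying
\[
\xi(tst^{-1})=\tau(t)^{-1}\delta_P(t)\chi_g(t)\,\xi(s).
\]
By Lemma \ref{lem:uni}(1), $S$ is a homogeneous space of $\bar U\cap\theta_g(\bar U)$. Conjugation by $t$ multiplies its invariant measure $ds$ by the modulus of $t$ on $\frg/(\frp+\frh_g)$, which is $\delta_{P_g}(t)/\delta_P(t)$. The Radon measure $\mathsf m_S=\xi\,ds$ on $S\setminus\{1\}$ therefore satisfies
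\[
\mathsf m_S(tCt^{-1})=\eta\,\mathsf m_S(C),\qquad\eta=\tau(t)^{-1}\delta_{P_g}(t)\chi_g(t).
\]
It is non-zero, because $g\in\overline O$. As $\mathsf m(PgH)=0$, the measure $\mathsf m$ is locally finite at $g$ if and only if $\mathsf m_S$ has finite mass near $1$. A suitable punctured neighbourhood of $1$ is the disjoint union of the sets $t^{-n}Ct^n$, $n\ge0$, where $C$ is a relatively compact fundamental domain for $t^\BZ$ in $S\setminus\{1\}$. Its mass is $\mathsf m_S(C)\sum_{n\ge0}\eta^{-n}$, which is finite if and only if $\eta>1$. This is \eqref{eq:exact}.
\end{proof}

\subsection{Tempered inducing data}
Let $Z$ be an $F$-cocharacter of $G^\theta$. For $\mathfrak v=\frh$ or $\frq$, let $\rho_{\mathfrak v}(Z)$ be the sum of the positive weights of $Z$ on $\mathfrak v$, counted with multiplicity. Put
\[
\Delta(Z)=\rho_\frh(Z)-\rho_\frq(Z).
\]
We call $(G,H)$ \emph{tempered} if $\Delta(Z)\le0$ for all $Z$. This property is invariant under conjugation of $\theta$. For real semisimple $G$, Benoist and Kobayashi \cite{BK} proved that it is equivalent to the temperedness of $L^2(H\bs G)$; we will not need this.

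\begin{thm}\label{thm:temp}
Assume that $\chi$ is unitary and $\sigma$ is tempered.
\begin{enumerate}
\item If $(G,H)$ is tempered, then \eqref{eq:J} converges absolutely for all $\varphi$ whenever $\Re\lambda\in\CD(0)$.
\item Conversely, suppose that $P$ is minimal, that $\ell\ne0$, and that \eqref{eq:J} converges absolutely for all $\varphi$ and all $\lambda\in\CD(0)$. Then $(G,H)$ is tempered.
\end{enumerate}
\end{thm}
\begin{proof}
We begin by relating $\Delta$ to $\delta$. Let $T\subset M$ be a $\theta$-stable maximal split torus, and extend $\Delta$ to $\fra_T^\theta$ by homogeneity and continuity. Call a root $\beta$ of $T$ imaginary if $\theta\beta=\beta$, and in that case put
\[
d_\beta=\dim(\frg_\beta\cap\frh)-\dim(\frg_\beta\cap\frq).
\]
A pair of distinct roots $\beta,\theta\beta$ contributes equally to the $T^\theta$-modules $\frh$ and $\frq$. The weights of $T^\theta$ on $\frh$ and on $\frg$ are symmetric about $0$, so $d_{-\beta}=d_\beta$. The roots in $U\cap\theta(\bar U)$ are permuted by $-\theta$, so they do not contribute to $\delta_P$ on $T^\theta$. It follows that $\delta$ is given on $T_H$ by the exponent
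\[
\rho_\delta=\frac12\sum_{\beta\text{ imaginary in }U}d_\beta\,\beta .
\]
Moreover, if $Z\in\fra_T^\theta$ is positive on the imaginary roots in $U$, then
\begin{equation}\label{eq:Delta}
\frac12\Delta(Z)=\la\rho_\delta,Z\ra+\frac14\sum_{\beta\text{ imaginary in }M}d_\beta\,|\la\beta,Z\ra| .
\end{equation}

We prove (1) in three steps. We may assume that $\ell\ne0$.

\emph{Step 1: the case where $P$ is minimal and $\sigma$, $\chi$ are trivial.}
Let $g\in\CG$. The minimal Levi subgroup $M$ is $\theta_g$-stable, so we may apply \eqref{eq:Delta} to $\theta_g$ and $Y_g$. The inequality \eqref{eq:exact} becomes
\[
\la\Re\lambda,Y_g\ra>\tfrac12\Delta(Y_g),
\]
with $\Delta$ computed for $\theta_g$. The right hand side is at most $0$. The left hand side is positive by Proposition \ref{prop:bdry}(1). So this case follows from Theorem \ref{thm:exact}.

\emph{Step 2: the structure of $M$.}
Return to the general case. Let $A$ and $Q$ be as in Section \ref{sec:coef}, and put $M_1=Z_M(A)$. We claim that $Q$ is a minimal parabolic subgroup of $M$ and that $\delta$ is trivial on $M_1\cap H$.

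Choose $T$ as above inside $M_1$, so that $T\supset A$. The imaginary roots in $M$ are the roots in $M_1$, and for these $d_\beta>0$ by (S3). Let $Y=\mu+\theta\mu$. The centre of $M$ acts on $\sigma$ by unitary characters, $\chi$ is unitary and $\ell\ne0$. Hence $\la\rho_\delta,Y\ra=0$. Apply \eqref{eq:Delta} to $Y\pm\epsilon Z$, with $Z\in\fra_T^\theta$ arbitrary and $\epsilon>0$ small. We obtain
\[
|\la\rho_\delta,Z\ra|+\frac14\sum_{\beta\text{ in }M_1}d_\beta\,|\la\beta,Z\ra|\le0 .
\]
So $M_1$ has no roots and $\rho_\delta=0$. Thus $Q$ is minimal and $M_1\cap H$ is compact modulo $T_H$. The claim follows.

\emph{Step 3: a positive majorant.}
Let $P_1=Q\ltimes U$. It is a minimal parabolic subgroup of $G$ with $\theta$-stable Levi subgroup $M_1$, and $P_1\cap H=(M_1\cap H)\ltimes U^\theta$. As $\delta_Q$ is trivial on $M_1\cap H$, Step 2 shows that the character $\delta$ attached to $P_1$ is trivial. For $\epsilon>0$ and $m\in M$ put
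\[
E_Q(m)=\int_{(M_1\cap H)\bs M_H}\delta(h)^{-1}e^{(1+\epsilon)\la\rho_Q,H_{P_1}(hm)\ra}\,dh\ \in(0,\infty].
\]
Then $E_Q(hm)=\delta(h)E_Q(m)$ for $h\in M_H$.

We bound $E_Q$ from below on $A_Q^+\Omega$. The domain of integration is open in $Q\bs M$. Near the base point it is parametrized by $h=q(\bar n)\bar n$, where $\bar n$ is near $1$ in the unipotent radical of $\bar Q$, the element $q(\bar n)\in Q$ is bounded, and $dh\asymp d\bar n$. Let $a\in A_Q^+$ and $\omega\in\Omega$. Restrict the integral to $\bar n\in aCa^{-1}$, where $C$ is a fixed small neighbourhood of $1$. This set has volume $\asymp\delta_Q(a)^{-1}$, and on it $H_{P_1}(ha\omega)=H_{M_1}(a)+O(1)$. Hence
\[
E_Q(a\omega)\gg\delta_Q(a)^{(\epsilon-1)/2}\gg\Xi_M(a).
\]
The second inequality is Harish-Chandra's estimate for $\Xi_M$, which applies because $Q$ is minimal.

By Lemma \ref{lem:coef}(2) we get $|\ell(\sigma(m)v)|\ll\sum_QE_Q(m)$ for $m\in M$ and $v\in\varphi(K)$. The sum is over the finitely many pairs $(A,Q)$ needed to cover $M$. Put
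\[
\lambda_Q=\Re\lambda+\epsilon\rho_Q,\qquad\phi_Q=e^{\la\lambda_Q+\rho_{P_1},H_{P_1}\ra}.
\]
Since $\delta\,\delta_P^{1/2}=\delta_{P_H}$, the Iwasawa decomposition gives
\[
|\ell(\varphi_\lambda(g))|\ll\sum_Q\int_{(M_1\cap H)\bs M_H}\delta_{P_H}(h)^{-1}\phi_Q(hg)\,dh,\qquad g\in G.
\]
Integrating in stages, we find
\[
\int_{P_H\bs H}|\ell(\varphi_\lambda(h))|\,dh\ll\sum_Q\int_{(P_1\cap H)\bs H}\phi_Q(h)\,dh .
\]
The vector $\lambda_Q$ is $\theta$-anti-invariant. A root of $P_1$ made negative by $\theta$ is either a root of $Q$ or restricts to an element of $\Sigma$. For small $\epsilon$ the vector $\lambda_Q$ is positive on both kinds of roots, so it lies in the cone $\CD(0)$ of $P_1$. By Step 1 the right hand side is finite. This proves (1).

We turn to (2). Here $\sigma$ is finite dimensional and unitary. Let $\lambda\in\CD(0)$ and $\phi=e^{\la\lambda+\rho_P,H_P\ra}$. By the first paragraph of the proof of Theorem \ref{thm:exact}, we have $\delta=1$, and
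\[
u(g)=\int_{P_H\bs H}\phi(hg)\,dh
\]
is finite. It is positive, continuous and left $H$-invariant. It also satisfies
\[
\int_Ku(gkt)\,dk=u(g)\,\Xi_\lambda(t),\qquad\text{where}\quad\Xi_\lambda(t)=\int_K\phi(kt)\,dk\le\Xi_G(t)\,e^{O(|\lambda|\varsigma(t))}.
\]
Let $Z$ be a cocharacter of $G^\theta$. Replacing it by a multiple, we may assume that $Z(\varpi)\in H$. Put $t=Z(\varpi)^n$ for $n\ge1$. Let $L$ be the centralizer of $Z$, and let $V$ and $\bar V$ be the unipotent groups contracted by $t$ and by $t^{-1}$. Fix compact neighbourhoods $C_1,C_2,C_3$ of $1$ in $V^\theta$, $V$ and $L\bar V$. The sets
\[
\Omega_n=C_1\cdot tC_2t^{-1}\cdot C_3
\]
lie in a fixed compact right $K$-invariant set $\Omega'$. Conjugation by $t$ multiplies the invariant measure on $V^\theta\bs V$ by $|\varpi|^{n\rho_\frq(Z)}$, so $\operatorname{vol}(\Omega_n)\gg|\varpi|^{n\rho_\frq(Z)}$. Moreover $\Omega_nt\subset HC_2\,t^{-1}C_3t$, and on these sets $u$ is bounded below independently of $n$. Therefore
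\[
|\varpi|^{n\rho_\frq(Z)}\ll\int_{\Omega'}u(gt)\,dg\ll\Xi_\lambda(t)\ll n^{O(1)}\,|\varpi|^{n(\rho_\frh(Z)+\rho_\frq(Z))/2}\,e^{O(n|\lambda|)} .
\]
Letting $n\to\infty$ and then $\lambda\to0$ gives $\Delta(Z)\le0$.
\end{proof}

\begin{rem}
Apply \eqref{eq:Delta} to the $\theta$-stable parabolic subgroup defined by $Z$. It shows that $\Delta=0$ if the modulus assumption always holds. So Theorem \ref{thm:temp}(1) covers the Galois pairs and the pairs of Prasad--Takloo-Bighash type considered in \cite{MOY}. It also covers $(\mathrm{GL}_{a+b},\mathrm{GL}_a\times\mathrm{GL}_b)$ with $|a-b|\le1$, where the modulus assumption fails.

The constant $0$ cannot be lowered. In the group case for $\mathrm{PGL}_2$, with trivial data, the open period is the standard intertwining integral, which diverges at $\lambda=0$. For an example with $\Delta>0$, take $(\mathrm{SO}(n,1),\mathrm{SO}(n-1,1))$ over $\BR$ with $n\ge4$, an open orbit and trivial data. Theorem \ref{thm:exact} shows that the period converges at $\lambda=s\alpha$ exactly when $\Re s>(n-3)/2$.
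\end{rem}

\subsection{Distinction and multiplicities}
If $g\in G$ satisfies $\theta_g(M)=M$, we write $\delta_g$ and $\CD_g(c)$ for the character and the cone attached to $(P,\theta_g,H_g)$.

\begin{thm}\label{thm:dist}
Let $\sigma$ be a representation of $M$ of finite length. Let $g_1,\dots,g_k$ lie in distinct $(P,H)$-double cosets and satisfy $\theta_{g_i}(M)=M$. Assume that the cones $\CD_{g_i}(0)$ have a common point, which is automatic for $k=1$. Then
\[
\dim\Hom_H(I_P^G(\sigma),\chi)\ge\sum_{i=1}^k\dim\Hom_{M\cap H_{g_i}}(\sigma,\delta_{g_i}\chi_{g_i}).
\]
\end{thm}
\begin{proof}
Let $\nu$ be a common point. Choose finitely many linearly independent forms in each space on the right, $d$ in all. Translate their periods by the $g_i$ and restrict them to the line $\BC\nu$. By Theorem \ref{thm:main} we obtain meromorphic families $J_1(s),\dots,J_d(s)$ in $\Hom_H(I_P^G(\sigma,s\nu),\chi)$.

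For large real $s$ they are linearly independent. Indeed, in a non-trivial linear relation choose, among the double cosets that occur, one that is not in the closure of the others. A section supported near a point of this double coset then gives a contradiction, as in the proof of non-vanishing in Theorem \ref{thm:main}(2). Hence there are $\varphi_1,\dots,\varphi_d$ for which $\det(J_i(s)(\varphi_j))$ is not identically zero.

Multiply the $J_i$ by powers of $s$ to make them holomorphic at $0$. If $\sum_ic_iJ_i(0)=0$ with $c_j\ne0$, replace $J_j(s)$ by $s^{-1}\sum_ic_iJ_i(s)$. This lowers by one the order of vanishing of the determinant at $0$. After finitely many steps the forms $J_i(0)$ are linearly independent, and they lie in $\Hom_H(I_P^G(\sigma),\chi)$.
\end{proof}

\end{document}
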